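\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\mb}{\mathbf}
\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\underline}
\newcommand{\Alg}{\mbox{-}\mb{Alg}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{example}[thm]{Example}
\newtheorem{Defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Pseudo-commutative structures on operads]{Classifying pseudo-commutative structures on operads with general groups of equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{operad, 2-monad, pseudo-commutativity, Eckmann--Hilton argument}
\subjclass{18D05, 18D10, 18D50}

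\begin{abstract}
We give necessary and sufficient conditions for the 2-monad of a $\mb{G}$-operad in $\mb{Cat}$ to be pseudo-commutative, for any action operad $\mb{G}$.  When the operad has a binary operation which is unital up to isomorphism, we solve these conditions: operations must be determined by their unary parts, and pseudo-commutativities then correspond to braidings on the category of unary operations.  A contractible operad has at most one pseudo-commutativity, and has one exactly when its 2-category of algebras admits a biclosed product of any kind.  For $\mb{G}$-monoidal categories this happens if and only if $\mb{G}$ is the wreath product of an abelian group with the symmetric groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Commutative monads \cite{kock} explain why abelian groups and vector spaces have tensor products and internal homs.  Structures on categories rarely commute with themselves strictly, and Hyland and Power \cite{HP} introduced pseudo-commutative 2-monads to treat those which do so up to coherent isomorphism.  The algebras for such a 2-monad again have internal homs, and for accessible 2-monads on $\mb{Cat}$ Bourke \cite{bourke} completed the construction of the tensor product.  A pseudo-commutativity is extra structure, so there are two questions to ask of a given 2-monad: whether it has one, and how many it has.

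Corner and Gurski \cite{CG} took up the first question for the 2-monad $\un{P}$ of an operad $P$ in $\mb{Cat}$ whose groups of equivariance form an action operad $\mb{G}$.  Their main theorem \cite[Theorem 4.4]{CG} proposes a sufficient condition, consisting of elements $t_{m,n} \in G(mn)$ and interchange isomorphisms in $P$.  They applied it to contractible operads, and in particular to braided monoidal categories.  Guillou, May, Merling, and Osorno \cite{GMMO} found that an axiom was missing.  The revised account \cite{CG2} proves the corrected sufficient condition (Theorem 17.14 there), deduces that contractible symmetric operads are pseudo-commutative (Corollary 17.20), and withdraws the results that depended on the omission.  The failure of the braided example is therefore not a discovery of the present paper; see also Perutka's study of commutativity for Lawvere 2-theories \cite{perutka}.

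Our aim is to replace the sufficient condition by a classification.  We describe all pseudo-commutativities on $\un{P}$ in operadic terms, with no hypothesis on $P$ or $\mb{G}$, and we determine them outright whenever $P$ has a multiplication which is unital up to isomorphism.  A negative answer would still leave open the possibility that the algebras have a closed tensor product for some other reason.  For contractible operads we rule this out as well.  For the operads whose algebras are the $\mb{G}$-monoidal categories, the outcome is as follows.
\begin{center}
\begin{tabular}{c|c|c}
Groups $\mb{G}$ & Pseudo-commutativities & Biclosed product \\ \hline
$A \wr \Sigma_{n}$, $A$ abelian & exactly one, symmetric & exists \\
every other action operad & none & does not exist
\end{tabular}
\end{center}
The second row includes the trivial groups, the braid groups, the ribbon braid groups, and the cactus groups.

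Several of our methods have older sources.  The axioms in Section 2 are modelled on those of \cite{CG, GMMO, CG2}, and the passage from them to a pseudo-commutativity is essentially the argument of Corner and Gurski.  What we add there is the converse, which requires imposing the axioms on the symmetrization of $P$.  Section 3 rests on the Eckmann--Hilton argument, which was developed for categories by Joyal and Street \cite{js} and for $\infty$-operads by Schlank and Yanovski \cite{SY}.  Its main theorem is an operadic, 2-dimensional relative of the classical fact that a commutative algebraic theory with a unital binary operation is the theory of modules over a commutative semiring.  The idea of obstructing biclosed structures by looking at free algebras is due to Foltz, Lair, and Kelly \cite{FLK}, and was applied to Gray-categories in \cite{BG}.

The paper is arranged as follows.  Section 1 recalls the definitions and extracts from $\un{P}$ a symmetric operad $Q$, the symmetrization of $P$.  Section 2 proves that pseudo-commutativities on $\un{P}$ are in bijection with coherent families of interchange isomorphisms in $Q$ (Theorem \ref{main}).

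Section 3 treats operads with a unital multiplication.  Filling all inputs but one with the unit gives functors $Q(n) \to Q(1)^{n}$.  We show that a pseudo-commutativity can exist only if these are equivalences, and that in this case pseudo-commutativities are in bijection with braidings on the monoidal category $Q(1)$ (Theorem \ref{unital}).

Section 4 draws a similar conclusion from the existence of a biclosed product on the 2-category of algebras, with no assumption of associativity and with an arbitrary unit object (Theorem \ref{biclosed}).  Section 5 combines these results into a group-theoretic criterion for contractible operads (Theorem \ref{contr}) and derives the table above.  It ends with an operad, built from the braid groups, which has exactly two pseudo-commutativities, neither of them symmetric.

\section{Operads and their 2-monads}

This section fixes notation and recalls what we need from \cite{CG} and \cite{HP}.

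\begin{conv}
The following are in force throughout.
\begin{itemize}
\item Sets are regarded as discrete categories.  The letters $I, J$ denote finite sets, possibly empty, and $n$ also denotes $\{1, \ldots, n\}$.
\item A category is \textit{contractible} if it is equivalent to the terminal category.  We write $ES$ for the contractible category on a nonempty set $S$ of objects.
\item Quotients by group actions are colimits in $\mb{Cat}$.  Their objects are the orbits of objects.  We do not assume that actions are free, so their morphisms need not be the orbits of morphisms.
\item In formulas, an object may stand for its identity morphism.
\end{itemize}
\end{conv}

\begin{Defi}
An \textit{action operad} $\mb{G}$ is an operad of sets $G(n)$, $n \geq 0$, each of which is a group, with an operad map $\pi$ to the operad of symmetric groups whose components $\pi_{n} \colon G(n) \to \Sigma_{n}$ are homomorphisms, such that
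\begin{equation}\label{aop}
\mu(g; f_{1}, \ldots, f_{n})\, \mu(g'; f'_{1}, \ldots, f'_{n}) = \mu(gg'; f_{\pi(g')(1)}f'_{1}, \ldots, f_{\pi(g')(n)}f'_{n}).
\end{equation}
A \textit{$\mb{G}$-operad} is a non-symmetric operad $P$ in $\mb{Cat}$ with right actions of $G(n)$ on $P(n)$ satisfying, on objects and on morphisms,
\begin{equation}\label{gop}
\mu(p \cdot g; q_{1} \cdot f_{1}, \ldots, q_{n} \cdot f_{n}) = \mu(p; q_{\pi(g)^{-1}(1)}, \ldots, q_{\pi(g)^{-1}(n)}) \cdot \mu(g; f_{1}, \ldots, f_{n}).
\end{equation}
Its 2-monad on $\mb{Cat}$ is $\un{P}A = \coprod_{n} P(n) \times_{G(n)} A^{n}$.
\end{Defi}

We write $e_{n}$ for the identity of $G(n)$ and $K(n)$ for the kernel of $\pi_{n}$.  By \cite[Lemma 1.21]{CG} and its proof, $e_{1}$ is the operadic identity, operadic composites of identity elements are identity elements, and $G(1)$ is an abelian group whose multiplication is operadic composition.

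\begin{example}
\begin{enumerate}
\item The categories $EG(n)$, with $G(n)$ acting by right multiplication, form a $\mb{G}$-operad $E\mb{G}$.  Its algebras are the strict \textit{$\mb{G}$-monoidal categories}.  For the braid groups $Br_{n}$ these are the braided strict monoidal categories, and we call the 2-monad $\un{B}$.
\item For an abelian group $A$, the action operad $A \wr \mb{\Sigma}$ has elements $(\sigma; a_{1}, \ldots, a_{n})$ in $\Sigma_{n} \times A^{n}$.  Its multiplication and composition are
\begin{align*}
(\sigma; (a_{i})_{i})(\tau; (b_{i})_{i}) &= (\sigma\tau; (a_{\tau(i)}b_{i})_{i}), \\
\mu\big((\sigma; (a_{i})_{i}); (\tau_{i}; (b_{ij})_{j})_{i}\big) &= (\mu(\sigma; \tau_{1}, \ldots, \tau_{n}); (a_{i}b_{ij})_{i,j}).
\end{align*}
\end{enumerate}
\end{example}

To avoid shuffle permutations, we index symmetric operads $O$ in $\mb{Cat}$ by finite sets.  A bijection $u \colon I \to I'$ then gives a relabelling $u_{*} \colon O(I) \to O(I')$, and the composite of $p \in O(I)$ with operations $p_{i} \in O(J_{i})$ is written $p(p_{i})_{i} \in O(\coprod_{i} J_{i})$.  We suppress canonical bijections such as $\coprod_{i \in I} J \cong I \times J \cong \coprod_{j \in J} I$.  Thus there are two functors $O(I) \times O(J) \to O(I \times J)$,
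\[
p \tl q = p(q)_{i \in I}, \qquad p \tr q = q(p)_{j \in J}.
\]
In both operations, the input $(i,j)$ passes through input $i$ of a copy of $p$ and input $j$ of a copy of $q$.

Let $(T, \mu, \eta)$ be any 2-monad on $\mb{Cat}$.  For $p \in TI$ and $a \colon I \to A$, put $[p;a] = (Ta)(p)$.  This defines a functor $TI \times A^{I} \to TA$.  The categories $TI$ form a symmetric operad under substitution: $\id \in T1$ is given by $\eta$, and $p(p_{i})_{i}$ is the image under $\mu$ of $[p; (p_{i})_{i}]$, each $p_{i}$ being first mapped into $T(\coprod J_{i})$.  Naturality of $\eta$ and $\mu$ gives
\begin{equation}\label{monad}
\eta(a) = [\id; a], \qquad \mu\big[p; ([p_{i}; a_{i}])_{i}\big] = \big[p(p_{i})_{i}; (a_{i})_{i}\big].
\end{equation}

\begin{Defi}
The \textit{symmetrization} $Q$ of a $\mb{G}$-operad $P$ is given by
\[
Q(I) = P(n) \times_{G(n)} \mathrm{Bij}(n, I) \subseteq \un{P}I, \qquad n = |I|,
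\]
where $\mathrm{Bij}(n,I) \subseteq I^{n}$ is the set of bijections.
\end{Defi}

Since $\mathrm{Bij}(n,I)$ is an invariant subset of $I^{n}$, the category $Q(I)$ is a coproduct summand of $\un{P}I$, and in particular a full subcategory.  It consists of the operations in which every variable occurs exactly once, so $Q$ is a suboperad of $I \mapsto \un{P}I$.  Products in $\mb{Cat}$ preserve colimits in each variable, and $A^{n} \cong \Sigma_{n} \times_{\Sigma_{n}} A^{n}$.  Hence the functors $[-;-]$ induce an isomorphism
\begin{equation}\label{symm}
\coprod_{n} Q(n) \times_{\Sigma_{n}} A^{n} \cong \un{P}A.
\end{equation}
Symmetrization is studied in detail in \cite{CG2}.  From now on $Q$ always denotes the symmetrization of $P$.

A 2-monad $T$ on $\mb{Cat}$ has a unique strength $t \colon A \times TB \to T(A \times B)$, because 2-naturality and the unit axiom force $t(a,-)$ to be $T$ applied to $b \mapsto (a,b)$.  The same holds for the costrength $t^{*} \colon TA \times B \to T(A \times B)$.  They give two 2-natural transformations $TA \times TB \to T(A \times B)$,
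\[
L = \mu\, Tt\, t^{*}, \qquad R = \mu\, Tt^{*}\, t,
\]
and by \eqref{monad} we have
\begin{equation}\label{LR}
L([p;a],[q;b]) = [p \tl q; a \times b], \qquad R([p;a],[q;b]) = [p \tr q; a \times b].
\end{equation}
Below, juxtaposition denotes whiskering and $\circ$ denotes vertical composition.

\begin{Defi}[\cite{HP}]\label{pscomm}
A \textit{pseudo-commutativity} on $T$ is an invertible modification with components $\gamma_{A,B} \colon L \Rightarrow R$ satisfying the following axioms.
\begin{enumerate}
\item $\gamma_{A \times B, C}\,(t \times 1) = t\,(1 \times \gamma_{B,C})$.
\item $\gamma_{A, B \times C}\,(1 \times t) = \gamma_{A \times B, C}\,(t^{*} \times 1)$.
\item $\gamma_{A, B \times C}\,(1 \times t^{*}) = t^{*}\,(\gamma_{A,B} \times 1)$.
\item $\gamma_{A,B}\,(\eta \times 1)$ is an identity.
\item $\gamma_{A,B}\,(1 \times \eta)$ is an identity.
\item $\gamma_{A,B}\,(\mu \times 1) = (\mu\, Tt^{*}\, \gamma_{TA,B}) \circ (\mu\, T\gamma_{A,B}\, t^{*})$.
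\item $\gamma_{A,B}\,(1 \times \mu) = (\mu\, T\gamma_{A,B}\, t) \circ (\mu\, Tt\, \gamma_{A,TB})$.
\end{enumerate}
It is \textit{symmetric} if whiskering $\gamma_{A,B}$ on both sides with the symmetry of the cartesian product gives $\gamma_{B,A}^{-1}$.
\end{Defi}

\section{Pseudo-commutativity}

In this section we describe all pseudo-commutativities on $\un{P}$, for an arbitrary $\mb{G}$-operad $P$.  We first name the operadic data involved.

\begin{Defi}
An \textit{interchanger} on a symmetric operad $O$ consists of isomorphisms
\[
\lambda_{p,q} \colon p \tl q \to p \tr q,
\]
natural in $p \in O(I)$ and $q \in O(J)$, for all finite sets $I$ and $J$, subject to four axioms.
\begin{itemize}
\item[(I1)] $(u \times v)_{*}\lambda_{p,q} = \lambda_{u_{*}p, v_{*}q}$ for all bijections $u, v$.
\item[(I2)] $\lambda_{\id, q}$ and $\lambda_{p, \id}$ are identities.
\item[(I3)] $\lambda_{p(p_{i})_{i},\, q} = \lambda_{p,q}(p_{i})_{(i,j)} \circ p(\lambda_{p_{i}, q})_{i}$.
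\item[(I4)] $\lambda_{p,\, q(q_{j})_{j}} = q(\lambda_{p, q_{j}})_{j} \circ \lambda_{p,q}(q_{j})_{(i,j)}$.
\end{itemize}
It is \textit{symmetric} if $\lambda_{q,p} = \lambda_{p,q}^{-1}$ under $J \times I \cong I \times J$.
\end{Defi}

\begin{thm}\label{main}
Let $P$ be any $\mb{G}$-operad.  The formula
\begin{equation}\label{gamma}
(\gamma_{A,B})_{[p;a],[q;b]} = [\lambda_{p,q}; a \times b]
\end{equation}
gives a bijection between pseudo-commutativities $\gamma$ on $\un{P}$ and interchangers $\lambda$ on $Q$.  Moreover, $\gamma$ is symmetric if and only if $\lambda$ is.
\end{thm}
\begin{proof}
Write $T = \un{P}$.  We first show that \eqref{gamma} is a bijection between invertible modifications and natural isomorphisms $\lambda$ satisfying (I1).

Given $\gamma$, let $\lambda_{p,q}$ be the component of $\gamma_{I,J}$ at $(p,q) \in Q(I) \times Q(J)$.  By \eqref{LR} this is an isomorphism $p \tl q \to p \tr q$ in the full subcategory $Q(I \times J)$, and it is natural in $p$ and $q$.  The modification axiom for $a \colon I \to A$ and $b \colon J \to B$ gives \eqref{gamma}, and (I1) is the case in which $a$ and $b$ are bijections.  By \eqref{symm} every object of $TA$ has the form $[p;a]$ with $p$ in $Q$, so $\lambda$ determines $\gamma$.

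Conversely, let $\lambda$ be natural and satisfy (I1).  The right side of \eqref{gamma} is then a natural isomorphism between the composites of $L$ and $R$ with
\[
Q(m) \times A^{m} \times Q(n) \times B^{n} \to TA \times TB.
\]
Regard it as a functor from this product to the category of isomorphisms and commutative squares in $T(A \times B)$.  It is $\Sigma_{m} \times \Sigma_{n}$-invariant on objects by (I1).  It is then invariant on morphisms, since the other two sides of each square are values of $L$ and $R$.  It therefore descends to the quotient by $\Sigma_{m} \times \Sigma_{n}$.  The coproduct of these quotients is $TA \times TB$ by \eqref{symm}, so we obtain $\gamma_{A,B}$.  The modification axiom holds because $T(f \times g)[\lambda_{p,q}; a \times b] = [\lambda_{p,q}; fa \times gb]$.  Taking $a$ and $b$ to be identities recovers $\lambda$.

We now compare the axioms.  Axioms (1)--(3) of Definition \ref{pscomm} always hold.  Indeed, evaluate them at $(a,[p;b],[q;c])$, $([p;a],b,[q;c])$, and $([p;a],[q;b],c)$ respectively.  In each case both sides are $[\lambda_{p,q}; x]$, where $x_{ij}$ is $(a,b_{i},c_{j})$, $(a_{i},b,c_{j})$, and $(a_{i},b_{j},c)$ respectively.

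Axioms (4) and (5) say that every $[\lambda_{\id,q}; a \times b]$ and every $[\lambda_{p,\id}; a \times b]$ is an identity.  This is equivalent to (I2).

For axiom (6), evaluate at $\big([p; ([p_{i};a_{i}])_{i}], [q;b]\big)$, and let $a$ be the concatenation of the $a_{i}$.  The left side is $[\lambda_{p(p_{i})_{i}, q}; a \times b]$.  By \eqref{monad}, the two factors on the right, in order of application, are
\begin{align*}
\mu\big[p; ([\lambda_{p_{i},q}; a_{i} \times b])_{i}\big] &= [p(\lambda_{p_{i},q})_{i}; a \times b], \\
\mu\big[\lambda_{p,q}; ([p_{i}; a_{i} \times b_{j}])_{(i,j)}\big] &= [\lambda_{p,q}(p_{i})_{(i,j)}; a \times b].
\end{align*}
So (I3) implies (6), and the converse follows by taking $a$ and $b$ to be identities.  Likewise, at $\big([p;a], [q; ([q_{j};b_{j}])_{j}]\big)$ axiom (7) reads
\[
[\lambda_{p, q(q_{j})_{j}}; a \times b] = [q(\lambda_{p,q_{j}})_{j}; a \times b] \circ [\lambda_{p,q}(q_{j})_{(i,j)}; a \times b],
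\]
and so it is equivalent to (I4).  The statement about symmetry is immediate from \eqref{gamma}.
\end{proof}

\begin{rem}
If every $\pi_{n}$ is surjective, then $Q(n) = P(n)/K(n)$.  In the notation of \cite{CG}, $\lambda_{p,q}$ is then an isomorphism
\[
\mu(p; q, \ldots, q) \cdot t_{m,n} \cong \mu(q; p, \ldots, p)
\]
in $P(mn)/K(mn)$, where $t_{m,n}$ is any lift of the permutation which transposes a matrix.  The choice of lift is immaterial, and no equations among the lifts are required.  Axiom (I1), naturality for the morphisms of the quotients $P(n)/K(n)$, and the case of nullary operations have no counterpart in \cite[Theorem 4.4]{CG}.
\end{rem}

\begin{example}
A pseudo-commutativity need not come from elements $t_{m,n}$ and isomorphisms in $P$ itself.  Let $\mb{G} = \{\pm 1\} \wr \mb{\Sigma}$.  Let $P(1)$ be the quaternion group of order 8, as a discrete category on which $\pm 1$ acts by multiplication, and let every other $P(n)$ be empty.  Then $Q(1)$ is an abelian group, so $\un{P}$ is commutative.  However, no $t_{1,1} \in \{\pm 1\}$ satisfies $pq \cdot t_{1,1} = qp$ for all $p$ and $q$.
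\end{example}

\section{Operads with a unital multiplication}

We now solve axioms (I1)--(I4) for a class of operads which includes those for the usual kinds of monoidal category, strict or not.

Let $O$ be a symmetric operad.  The category $M = O(1)$ is strict monoidal under composition, which we write as $a \otimes b = a(b)$.  Fix an object $z \in O(0)$.  For $p \in O(I)$ and $i \in I$, let $\rho_{i}p \in M$ be the result of substituting $\id$ at input $i$ and $z$ at every other input.  This defines functors
\[
\rho = (\rho_{i})_{i} \colon O(I) \to M^{I}.
\]
When $I$ is empty, the target is the terminal category.

\begin{Defi}
A \textit{unital multiplication} in $O$ is a pair of objects $z \in O(0)$, $s \in O(2)$ such that $\rho_{1}s \cong \id \cong \rho_{2}s$.  No associativity or coherence is required.  A $\mb{G}$-operad has a unital multiplication if its symmetrization does.
\end{Defi}

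\begin{thm}\label{unital}
Let $P$ be a $\mb{G}$-operad with a unital multiplication, and let $M = Q(1) = P(1)/G(1)$.  Then $\un{P}$ is pseudo-commutative if and only if
\begin{enumerate}
\item $\rho \colon Q(n) \to M^{n}$ is an equivalence for every $n \geq 0$, and
\item the monoidal category $M$ admits a braiding.
\end{enumerate}
When (1) holds, restriction to unary operations is a bijection from pseudo-commutativities on $\un{P}$ to braidings on $M$.  Symmetric pseudo-commutativities correspond to symmetries.
\end{thm}

The proof needs two preliminary results.  The first contains the Eckmann--Hilton argument.

\begin{lem}\label{EH}
Let $O$ be a symmetric operad with a unital multiplication.
\begin{enumerate}
\item For each $I$ there is an $s_{I} \in O(I)$ with $\rho_{i}s_{I} \cong \id$ for all $i$.
\item If $O(0)$ is contractible, then the functor $\xi \colon M^{I} \to O(I)$ given by $\xi(a) = s_{I}(a_{i})_{i}$ satisfies $\rho\xi \cong 1$.
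\item If the functors $\tl$ and $\tr$ are isomorphic for all $I$ and $J$, then every $\rho$ is an equivalence.
\item Suppose that, for all $I$, the functor $\rho$ is faithful and $\rho p \cong \rho p'$ implies $p \cong p'$.  Then every $\rho$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, put $s_{0} = z$ and $s_{n+1} = s(s_{n}, \id)$.  Since $s_{n+1}(z, \ldots, z) = (\rho_{1}s)(s_{n}(z, \ldots, z))$, induction gives $s_{n}(z, \ldots, z) \cong z$.  Hence $\rho_{n+1}s_{n+1} \cong \rho_{2}s \cong \id$.  For $i \leq n$, we have $\rho_{i}s_{n+1} = \rho_{1}s \otimes \rho_{i}s_{n} \cong \id$ by induction.

For the second, the unique morphisms $a_{h}(z) \to z$ for $h \neq i$ give isomorphisms $\rho_{i}\xi(a) \cong \rho_{i}s_{I} \otimes a_{i} \cong a_{i}$, natural in $a$.

For the third, start with $I = J = \emptyset$.  Then $p \tl z = p$ and $p \tr z = z$, so the identity functor of $O(0)$ is isomorphic to a constant functor.  Thus $O(0)$ is contractible, and $\rho\xi \cong 1$.  Now take the natural isomorphism $p \tl s_{I} \cong p \tr s_{I}$ in $O(I \times I)$, and substitute $\id$ at the diagonal inputs and $z$ at the others.  This gives the second isomorphism in
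\[
p \cong p(\rho_{i}s_{I})_{i} \cong s_{I}(\rho_{i}p)_{i} = \xi\rho(p),
\]
and both isomorphisms are natural in $p$.

For the last claim, the case $I = \emptyset$ of the hypothesis says that $O(0)$ is contractible, so again $\rho\xi \cong 1$.  As $\rho$ is faithful, $\xi$ is full and faithful.  From $\rho\xi\rho p \cong \rho p$ we get $\xi\rho p \cong p$, so $\xi$ is essentially surjective.  Thus $\xi$ is an equivalence, and so is $\rho$.
\end{proof}

\begin{prop}\label{extend}
Let $O$ be a symmetric operad with an object $z \in O(0)$ such that every $\rho \colon O(I) \to M^{I}$ is full and faithful.  Then restriction to unary operations is a bijection from interchangers on $O$ to braidings on $M$, and it preserves and reflects symmetry.
\end{prop}
\begin{proof}
The case $I = \emptyset$ shows that $O(0)$ is contractible.  For unary operations, (I3) and (I4) are the two hexagon axioms in a strict monoidal category.  So an interchanger restricts to a braiding, and a symmetric interchanger restricts to a symmetry.

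We first prove injectivity.  Fix $p \in O(I)$, $q \in O(J)$, $i \in I$, and $j \in J$.  For $k \in I$, let $\epsilon_{k}$ be $\id$ if $k = i$ and $z$ otherwise, and define $\epsilon'_{l}$ for $l \in J$ in the same way using $j$.  Put $a = \rho_{i}p = p(\epsilon_{k})_{k}$ and $b = \rho_{j}q = q(\epsilon'_{l})_{l}$.  Axioms (I3) and (I4) give
\[
\lambda_{a,q} = \lambda_{p,q}(\epsilon_{k})_{(k,l)} \circ p(\lambda_{\epsilon_{k},q})_{k}, \qquad
\lambda_{a,b} = q(\lambda_{a,\epsilon'_{l}})_{l} \circ \rho_{j}\lambda_{a,q},
\]
and therefore
\[
\lambda_{a,b} = q(\lambda_{a,\epsilon'_{l}})_{l} \circ \rho_{(i,j)}\lambda_{p,q} \circ \rho_{j}\big(p(\lambda_{\epsilon_{k},q})_{k}\big).
\]
Each $\lambda_{a,\epsilon'_{l}}$ and each $\lambda_{\epsilon_{k},q}$ is either an identity, by (I2), or the unique morphism between two given objects of $O(0)$.  So the outer factors are isomorphisms which do not depend on $\lambda$.  The braiding thus determines every coordinate of $\rho\lambda_{p,q}$, and it determines $\lambda_{p,q}$ because $\rho$ is faithful.

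For surjectivity, let $c$ be a braiding on $M$.  The categories $M^{I}$ form a symmetric operad $M^{\bullet}$, in which the composite of $(a_{i})_{i}$ with the families $(b_{ik})_{k}$ is $(a_{i} \otimes b_{ik})_{(i,k)}$.  The formula $\lambda^{c}_{a,b} = (c_{a_{i},b_{j}})_{(i,j)}$ defines an interchanger on $M^{\bullet}$: axiom (I1) is clear, and in each coordinate (I2)--(I4) are the unit and hexagon identities for $c$.  It is symmetric if $c$ is.  We will transfer $\lambda^{c}$ along $\rho$, and for this we show that $\rho$ preserves composition up to coherent isomorphism.

Given $p \in O(I)$, $i \in I$, and objects $w_{h} \in O(0)$ for $h \neq i$, let $p|_{i}^{w} \in M$ be obtained by substituting $\id$ at $i$ and $w_{h}$ at $h$.  For a second family $w'$, the unique morphisms $w_{h} \to w'_{h}$ give an isomorphism $p|_{i}^{w} \to p|_{i}^{w'}$, which we call a \textit{change of constants}.  Changes of constants are natural in $p$ and closed under composition.  By associativity,
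\[
\rho_{(i,k)}\big(p(p_{h})_{h}\big) = p|_{i}^{w} \otimes \rho_{k}p_{i}, \qquad w_{h} = p_{h}(z, \ldots, z).
\]
Changing these constants to $z$ defines an isomorphism
\[
\phi \colon \rho\big(p(p_{h})_{h}\big) \to (\rho p)(\rho p_{h})_{h}.
\]
It is natural in $p$ and in every $p_{h}$, since parallel morphisms in $O(0)$ are equal.  It commutes with relabelling, and it is the identity if $p$ is unary or if every $p_{h}$ is $\id$.

For a composite with three levels $p$, $p_{i}$, $p_{ik}$, the coordinate of $\rho$ at an input $(i,k,l)$ has the form
\[
p|_{i}^{w} \otimes p_{i}|_{k}^{w'} \otimes \rho_{l}p_{ik}.
\]
There are two ways to apply $\phi$ twice, one for each bracketing of the levels.  Every step in either of them is a tensor product of changes of constants in the first two factors.  Hence they give the same isomorphism to $\rho_{i}p \otimes \rho_{k}p_{i} \otimes \rho_{l}p_{ik}$.  Call the resulting isomorphism $\Phi$.

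Since $\rho$ is full and faithful, there is a unique natural isomorphism $\lambda$ with
\[
\rho\lambda_{p,q} = \phi^{-1} \circ \lambda^{c}_{\rho p, \rho q} \circ \phi.
\]
By the properties of $\phi$ just listed, $\lambda$ satisfies (I1) and (I2), restricts to $c$, and is symmetric if $c$ is.  The three objects occurring in (I3) are composites with three levels.  Apply $\rho$ to the three morphisms and conjugate by $\Phi$, at each object using the bracketing in which the morphism is written.  Naturality of $\phi$ turns $p(\lambda_{p_{i},q})_{i}$ and $\lambda_{p,q}(p_{i})_{(i,j)}$ into
\[
(\rho p)(\lambda^{c}_{\rho p_{i}, \rho q})_{i} \quad \text{and} \quad \lambda^{c}_{\rho p, \rho q}(\rho p_{i})_{(i,j)}.
\]
Naturality of $\lambda^{c}$ with respect to $\phi$ in its first variable turns $\lambda_{p(p_{i})_{i},q}$ into $\lambda^{c}_{(\rho p)(\rho p_{i})_{i}, \rho q}$.  As $\rho$ is faithful, (I3) for $\lambda$ follows from (I3) for $\lambda^{c}$.  The same procedure, using naturality of $\lambda^{c}$ in its second variable, turns (I4) for $\lambda$ into (I4) for $\lambda^{c}$.
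\end{proof}

\begin{proof}[Proof of Theorem \ref{unital}]
By Theorem \ref{main} we may replace pseudo-commutativities by interchangers on $Q$.  If one exists, then (1) holds by Lemma \ref{EH}(3).  When (1) holds, Proposition \ref{extend} gives the bijection, and with it the remaining claims.
\end{proof}

The necessity of (1) is not special to operads.

\begin{cor}
Let $T$ be any pseudo-commutative 2-monad on $\mb{Cat}$, and let $\un{B} \to T$ be a strict map of 2-monads.  Then the induced braiding on every $T$-algebra is a symmetry.
\end{cor}
\begin{proof}
The unit and tensor product give a unital multiplication $(z,s)$ in the operad $I \mapsto TI$.  By \eqref{LR} and Lemma \ref{EH}(3), the functor $\rho \colon T2 \to (T1)^{2}$ is faithful.  The square of the braiding is an automorphism $\theta$ of $s$.  Both $\rho_{1}\theta$ and $\rho_{2}\theta$ are identities, since this already holds for $\un{B}$.  Hence $\theta$ is the identity, and so is its value at any pair of objects of an algebra.
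\end{proof}

\begin{example}\label{nonunital}
Without a unital multiplication, the unary operations need not determine a pseudo-commutativity.  Let $A$ be an abelian group.  Let $O(0)$ be empty, let $O(4)$ be $A$ viewed as a one-object category, and let every other $O(n)$ be terminal.  With trivial symmetric group actions, the unit axiom determines a unique operad structure.  An interchanger has just one free component, an element of $A$ for $|I| = |J| = 2$.  Every instance of (I3) or (I4) in arity 4 follows from (I2).  So the pseudo-commutativities on $\un{O}$ are in bijection with $A$, although $O(1)$ is terminal.
\end{example}

\section{Biclosed products}

This section shows that condition (1) of Theorem \ref{unital} is, for operads of groupoids, forced by the existence of any biclosed tensor product of algebras.

We write $\un{P}\Alg$ for the 2-category of strict algebras, pseudomorphisms, and algebra 2-cells, and $FA$ for the free algebra on $A$.  We use three standard facts from \cite{BKP}.  Products are formed on underlying categories.  A pseudomorphism is an equivalence if its underlying functor is one.  Restriction to generators is an equivalence $\un{P}\Alg(FA, X) \to \mb{Cat}(A, X)$.

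\begin{Defi}
A \textit{biclosed product} on a 2-category $\m{A}$ consists of a pseudofunctor $\boxtimes \colon \m{A} \times \m{A} \to \m{A}$ and an object $V$ such that
\begin{itemize}
\item $- \boxtimes V$ is pseudonaturally equivalent to the identity, and
\item every $- \boxtimes C$ and every $Z \boxtimes -$ has a right biadjoint, written $[C,-]$ and $\{Z,-\}$ respectively.
\end{itemize}
\end{Defi}

Every biclosed monoidal bicategory structure on $\m{A}$ is an example, and the existence of a biclosed product is invariant under biequivalence.  We do not require $V$ to be free.

\begin{thm}\label{biclosed}
Let $P$ be a $\mb{G}$-operad with a unital multiplication, and suppose that $\un{P}\Alg$ has a biclosed product.  Then each $\rho \colon Q(n) \to M^{n}$ is faithful, and objects with isomorphic images lie in the same connected component.  If each $P(n)$ is a groupoid, then each $\rho$ is an equivalence.
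\end{thm}
\begin{proof}
Write $\m{A} = \un{P}\Alg$.  The nullary operation $z$ picks out an object of every algebra, also written $z$, and pseudomorphisms preserve it up to isomorphism.  For an object $x$ of an algebra $X$, let $\hat{x} \colon F1 \to X$ be the strict map sending the generator to $x$.  Let $r_{i} \colon Fn \to F1$ be the strict map sending the $i$th generator $x_{i}$ to the generator and every other $x_{j}$ to $z$.  Then
\[
r = (r_{i})_{i} \colon Fn \to (F1)^{n}
\]
restricts to $\rho$ on $Q(n)$.  Our plan is to map an arbitrary algebra faithfully to a power of an algebra $Y$ for which every pseudomorphism $Fn \to Y$ factors through $r$.

Fix an algebra $X$, and put $H = [-,X] \colon \m{A}^{\mathrm{op}} \to \m{A}$, $Y = HF1$, and $W = \{F1, X\}$.  There are equivalences of categories
\begin{equation}\label{rep}
HC \simeq \m{A}(F1, HC) \simeq \m{A}(F1 \boxtimes C, X) \simeq \m{A}(C, W),
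\end{equation}
pseudonatural in $C$.  For any set $S$, the generators of $FS$ induce a pseudomorphism $HFS \to Y^{S}$.  It is an equivalence, since \eqref{rep} identifies both sides with $W^{S}$.  In particular, $HF\emptyset$ is contractible.

Now let $S$ be the set of objects of $V$, and let $\varepsilon \colon FS \to V$ be the strict map extending the inclusion.  We have $HV \simeq X$ by the Yoneda lemma, so we obtain a pseudomorphism
\[
\kappa \colon X \simeq HV \xrightarrow{H\varepsilon} HFS \simeq Y^{S}.
\]
Under \eqref{rep}, its underlying functor is the functor $\m{A}(V,W) \to W^{S}$ which evaluates at all objects of $V$.  This has two consequences.
\begin{itemize}
\item[(a)] The functor $\kappa$ is faithful, since an algebra 2-cell is determined by its components.
\item[(b)] If $X$ is discrete, then $\kappa x \cong \kappa x'$ implies $x = x'$.  Indeed, $W \simeq \m{A}(F1 \boxtimes F1, X)$ is then equivalent to a discrete category.  All diagrams in $W$ commute, so objectwise isomorphic pseudomorphisms $V \to W$ are isomorphic.
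\end{itemize}

Next we construct a multiplication on $Y$.  With $s_{n} \in Q(n) \subseteq Fn$ as in Lemma \ref{EH}(1), define the pseudomorphism
\[
\nu \colon Y^{n} \simeq HFn \xrightarrow{H\hat{s}_{n}} Y.
\]
We claim that $\nu(z, \ldots, y, \ldots, z) \cong y$ for every object $y \in Y$, placed in any position $i$.  Consider the object $(Hr_{i})y$ of $HFn$.  Its $j$th coordinate in $Y^{n}$ is isomorphic to $H(r_{i}\hat{x}_{j})y$.  If $j = i$, this is isomorphic to $y$.  If $j \neq i$, then $r_{i}\hat{x}_{j} = \hat{z}$ factors through $F\emptyset$, so $H(r_{i}\hat{x}_{j})$ factors up to isomorphism through $HF\emptyset$.  Every object of that algebra is isomorphic to $z$, and hence so is the $j$th coordinate.  Therefore
\[
\nu(z, \ldots, y, \ldots, z) \cong (H\hat{s}_{n})(Hr_{i})y \cong H(r_{i}\hat{s}_{n})y \cong y,
\]
where the last step uses $\rho_{i}s_{n} \cong \id$.  This proves the claim.

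Let $f \colon Fn \to Y$ be any pseudomorphism, and put $y_{i} = f(x_{i})$.  By the claim, the pseudomorphism
\[
Fn \xrightarrow{r} (F1)^{n} \xrightarrow{\hat{y}_{1} \times \cdots \times \hat{y}_{n}} Y^{n} \xrightarrow{\nu} Y
\]
sends each $x_{i}$ to an object isomorphic to $y_{i}$.  It is therefore isomorphic to $f$.  Working one coordinate at a time, we conclude the following.
\begin{itemize}
\item[(c)] Every pseudomorphism $Fn \to Y^{S}$ factors through $r$ up to isomorphism.
\end{itemize}

Take $X = Fn$.  By (a) and (c), the faithful functor $\kappa$ factors through $r$ up to isomorphism.  So $r$ is faithful, and hence so is $\rho$.

Now take $X$ to be the discrete category of connected components of $Fn$.  Passing to components preserves finite products, so $X$ is an algebra and the projection $h \colon Fn \to X$ is a strict map.  If $\rho p \cong \rho p'$, then $\kappa h p \cong \kappa h p'$ by (c), and $hp = hp'$ by (b).  Since $Q(n)$ is a summand of $Fn$, the objects $p$ and $p'$ lie in the same component of $Q(n)$.

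Finally, if each $P(n)$ is a groupoid then so is each $Q(n)$, and Lemma \ref{EH}(4) applies.
\end{proof}

\section{Contractible operads}

This final section treats the \textit{contractible} $\mb{G}$-operads, those for which $P(n)$ is contractible for all $n \geq 0$.  Here the answer depends only on the groups and their stabilizers.

For $g \in G(n)$ and $1 \leq i \leq n$, put
\[
d_{i}g = \mu(g; e_{0}, \ldots, e_{0}, e_{1}, e_{0}, \ldots, e_{0}) \in G(1),
\]
with $e_{1}$ in position $i$.  For braids, this deletes every strand but the $i$th.  Given $P$, let $N(n)$ be the subgroup of $K(n) = \ker \pi_{n}$ generated by those elements of $K(n)$ which fix some object of $P(n)$.

\begin{thm}\label{contr}
For a contractible $\mb{G}$-operad $P$, the following are equivalent.
\begin{enumerate}
\item The 2-monad $\un{P}$ is pseudo-commutative.
\item The 2-category $\un{P}\Alg$ has a biclosed product.
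\item For every $n \geq 0$, the map $\pi_{n}$ is surjective, and every $k \in K(n)$ with $d_{1}k, \ldots, d_{n}k \in N(1)$ lies in $N(n)$.
\end{enumerate}
In this case the pseudo-commutativity is unique, and it is symmetric.
\end{thm}

To compute $Q$ we use a groupoid version of Armstrong's theorem on orbit spaces \cite{armstrong}, for which we include a proof.

\begin{lem}\label{orbit}
Let a group $K$ act on a nonempty set $S$, and let $N$ be the subgroup generated by the elements which have a fixed point.  Then $ES/K$ is a connected groupoid.  Every automorphism of the orbit of $x$ is the image of $x \to xk$ for some $k \in K$, and this image is the identity if and only if $k \in N$.
\end{lem}
\begin{proof}
The subgroup $N$ is normal.  Let $f$ be a $K$-invariant functor out of $ES$.  If $k$ fixes $y$, then for every $x$ we have
\[
f(x \to xk) = f(yk \to xk) \circ f(x \to y) = f(y \to x) \circ f(x \to y) = 1.
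\]
Hence $f(x \to xk) = 1$ for all $k \in N$, and $f$ factors uniquely through $E(S/N)$.  It follows that $ES/K \cong E(S/N)/(K/N)$.

The group $K/N$ acts freely on $S/N$, for if $xk = xk'$ with $k' \in N$, then $kk'^{-1}$ fixes $x$ and so $k \in N$.  When a group acts freely on the objects of a category, the orbits of objects and of morphisms form a category, and this is the quotient.  The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
Any objects $z \in P(0)$ and $s \in P(2)$ give a unital multiplication.  As a $G(n)$-set, $\Sigma_{n}$ is a disjoint union of copies of $G(n)/K(n)$, one for each coset of the image of $\pi_{n}$.  So $Q(n)$ is a disjoint union of that many copies of $P(n)/K(n)$, and relabelling permutes these copies transitively.  By Lemma \ref{orbit}, $Q(n)$ is a groupoid, and it is connected exactly when $\pi_{n}$ is surjective.  In particular, $M = Q(1)$ is a connected groupoid.

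For $k \in K(n)$, equation \eqref{gop} shows that $\rho_{i}$ sends the automorphism represented by $p \to p \cdot k$ to the one represented by $\rho_{i}p \to (\rho_{i}p) \cdot d_{i}k$.  By Lemma \ref{orbit} again, condition (3) says exactly that every $Q(n)$ is connected and every $\rho$ is faithful.  By Lemma \ref{EH}(4) and the connectedness of $M^{n}$, this holds if and only if every $\rho$ is an equivalence.

Every object of $M$ is isomorphic to $\id$, so braidings on $M$ correspond to braidings on the full monoidal subcategory with the single object $\id$.  There the hexagon axiom forces the only component to be the identity.  The identity is natural, because the tensor product of endomorphisms of the unit is commutative.  Thus $M$ has exactly one braiding, and it is a symmetry.  Theorem \ref{unital} now gives the equivalence of (1) and (3), together with the final sentence.

Theorem \ref{biclosed} shows that (2) implies (3).  To see that (1) implies (2), we use the following result of Hyland and Power \cite{HP} and Bourke \cite[Section 6]{bourke}.  If $T$ is an accessible 2-monad on $\mb{Cat}$ with a symmetric pseudo-commutativity, then $T\Alg$ is a symmetric monoidal bicategory in which tensoring with any object has a right biadjoint.  This applies here, as $\un{P}$ is finitary \cite[Proposition 3.1]{CG} and its pseudo-commutativity has just been shown to be symmetric.
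\end{proof}

For $\mb{G} = \mb{\Sigma}$ condition (3) always holds, and we recover \cite[Corollary 4.9]{CG}.  For a contractible braided operad, it says that each pure braid group is generated by elements which fix an object.  For the operads $E\mb{G}$, it determines $\mb{G}$ from $G(1)$.

\begin{cor}\label{wreath}
For an action operad $\mb{G}$, the following are equivalent.
\begin{enumerate}
\item The 2-monad $\un{E\mb{G}}$ is pseudo-commutative.
\item The 2-category $\un{E\mb{G}}\Alg$ of $\mb{G}$-monoidal categories has a biclosed product.
\item There is an isomorphism of action operads $\mb{G} \cong A \wr \mb{\Sigma}$ for some abelian group $A$.
\end{enumerate}
\end{cor}
\begin{proof}
The actions are free, so every $N(n)$ is trivial.  For $A \wr \mb{\Sigma}$ we have $d_{i}(\sigma; a_{1}, \ldots, a_{n}) = a_{i}$, so condition (3) of Theorem \ref{contr} holds.

Conversely, assume that condition.  Let $A = G(1)$, and define $D \colon \mb{G} \to A \wr \mb{\Sigma}$ by $Dg = (\pi(g); d_{1}g, \ldots, d_{n}g)$.  Equation \eqref{aop} gives $d_{i}(gg') = (d_{\pi(g')(i)}g)(d_{i}g')$, so $D$ is a homomorphism in each arity.  It is injective by assumption, and in particular $G(0)$ is trivial.  Associativity then gives
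\[
d_{(i,j)}\mu(g; f_{1}, \ldots, f_{n}) = \mu(g; e_{0}, \ldots, d_{j}f_{i}, \ldots, e_{0}) = (d_{i}g)(d_{j}f_{i}),
\]
so $D$ is a map of operads.  Its image contains $D\mu(e_{n}; a_{1}, \ldots, a_{n}) = (e; a_{1}, \ldots, a_{n})$ for all $a_{i} \in A$, and maps onto $\Sigma_{n}$.  Hence $D$ is an isomorphism.
\end{proof}

\begin{cor}
If $\mb{G}$ consists of the trivial groups, the braid groups, the ribbon braid groups, or the cactus groups, then $\un{E\mb{G}}\Alg$ has no biclosed product.  In particular, the 2-category of braided monoidal categories and braided strong monoidal functors has no biclosed monoidal structure.
\end{cor}
\begin{proof}
For the trivial groups, $\pi_{2}$ is not surjective.  For braids and ribbon braids, $K(3)$ contains the pure braid group on three strands, which is not abelian.  For the action operad of cactus groups \cite{CG2}, $G(1)$ is trivial while $G(3)$ is infinite dihedral.  So none of these has the form $A \wr \mb{\Sigma}$.  By coherence \cite{js}, the 2-category in the last sentence is biequivalent to $\un{B}\Alg$.
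\end{proof}

\begin{rem}
That $\un{B}$ has no pseudo-commutativity, contrary to \cite[Theorem 4.11]{CG}, can also be checked by hand.  The category $\un{B}1$ is the braid category $\mathbb{B}$, whose objects are the natural numbers and whose automorphism groups are the $Br_{n}$.  On the morphism $(\sigma_{1}, e_{2}) \in Br_{2} \times Br_{2}$, the functors $L, R \colon \mathbb{B} \times \mathbb{B} \to \mathbb{B}$ take the values $\sigma_{2}\sigma_{1}\sigma_{3}\sigma_{2}$ and $\sigma_{1}\sigma_{3}$.  A natural transformation $L \Rightarrow R$ would make these conjugate in $Br_{4}$, but their exponent sums are 4 and 2.
\end{rem}

We finish by showing that the braid groups do give non-symmetric pseudo-commutativities once they are placed among the unary operations.  For a strict monoidal category $M$, let $P_{M}$ be the product of the symmetric operads $E\mb{\Sigma}$ and $M^{\bullet}$, the latter being defined in the proof of Proposition \ref{extend}.  It has a unital multiplication, and $\rho$ is the projection $E\Sigma_{n} \times M^{n} \to M^{n}$, which is an equivalence.  So every braided strict monoidal category occurs in Theorem \ref{unital}.

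\begin{prop}
The 2-monad of the operad $P_{\mathbb{B}}$ has exactly two pseudo-commutativities, and neither is symmetric.
\end{prop}
\begin{proof}
By Theorem \ref{unital} we must count the braidings $c$ on $\mathbb{B}$.  The hexagon axioms show that $c$ is determined by $c_{1,1} = \sigma_{1}^{k}$, and that $c_{1,2} = \sigma_{2}^{k}\sigma_{1}^{k}$.  Naturality requires $c_{1,2}\,\sigma_{2} = \sigma_{1}\, c_{1,2}$.  Under the standard homomorphism $Br_{3} \to SL_{2}(\mathbb{Z})$ we have
\[
\sigma_{1} \mapsto \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
\sigma_{2} \mapsto \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}, \qquad
c_{1,2} \mapsto \begin{pmatrix} 1 & k \\ -k & 1-k^{2} \end{pmatrix}.
\]
The third matrix must carry the line fixed by the second to the line fixed by the first.  Thus $1 - k^{2} = 0$.  Both values $k = \pm 1$ occur, as the usual braiding of $\mathbb{B}$ \cite{js} and its reverse.  Neither is a symmetry, since $\sigma_{1}^{2} \neq e_{2}$.
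\end{proof}

\begin{rem}
For operads without a unital multiplication, Theorem \ref{main} still describes all pseudo-commutativities, but Example \ref{nonunital} shows that they cannot be read off from the unary operations.  We do not know whether the last conclusion of Theorem \ref{biclosed} holds when the categories $P(n)$ are not groupoids.
\end{rem}

\end{document}
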